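\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[High frequency concentration for the Helmholtz equation]{A short proof of high frequency concentration for the nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ev\'equoz's theorems on the existence, concentration and multiplicity of solutions of
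$$
-\Delta u-k^2u=Q(x)|u|^{p-2}u\quad\text{in }\R^N,\quad N\geq2,
$$
for large $k$, under the original hypotheses. Dual ground states are found by maximizing a quadratic form on the unit sphere of $L^{p'}(\R^N)$. The compactness properties of the Helmholtz resolvent are deduced in a few lines from its $L^{p'}$--$L^p$ bound, and a single inequality for weakly convergent sequences then yields all three results.
\end{abstract}

\maketitle

\section{Introduction and main results}

Concentration in the semiclassical limit of the nonlinear Schr\"odinger equation has been well understood since the work of Floer and Weinstein \cite{FW}, Rabinowitz \cite{Ra} and Wang \cite{Wa}. Ev\'equoz \cite{Ev} discovered that it also takes place for the nonlinear Helmholtz equation
\begin{equation}\label{eq:nlh}
-\Delta u-k^2u=Q(x)|u|^{p-2}u\quad\text{in }\R^N
\end{equation}
as $k\to\infty$, although here $0$ lies inside the essential spectrum of the linear part. The purpose of this paper is to simplify the proof of his results. We assume throughout that $N\geq2$,
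\begin{equation}\label{eq:p}
2_*:=\frac{2(N+1)}{N-1}<p<2^*:=\frac{2N}{N-2}\qquad(2^*:=\infty\text{ if }N=2),
\end{equation}
and that $Q\geq0$ is a bounded continuous function with
\begin{equation}\label{eq:Q}
Q_\infty:=\limsup_{|x|\to\infty}Q(x)<Q_0:=\sup_{\R^N}Q.
\end{equation}
The set $M:=\{x\in\R^N:Q(x)=Q_0\}$ is then compact and nonempty.

The results are formulated in the dual setting of Ev\'equoz and Weth \cite{EW}. Let $\mR$ be the real part of the outgoing resolvent of $-\Delta-1$, and put $p'=\frac p{p-1}$, $\eps=k^{-1}$ and $Q_\eps(x)=Q(\eps x)$. The dual functional is
$$
J_\eps(v)=\frac1{p'}\int_{\R^N}|v|^{p'}dx-\frac12\int_{\R^N}Q_\eps^{1/p}v\,\mR(Q_\eps^{1/p}v)\,dx,\qquad v\in L^{p'}(\R^N),
$$
and its mountain pass level is $c_\eps=\inf_\gamma\max_{[0,1]}J_\eps\circ\gamma$, where $\gamma$ ranges over the continuous paths with $\gamma(0)=0$ and $J_\eps(\gamma(1))<0$. If $v\neq0$ is a critical point of $J_\eps$, then
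\begin{equation}\label{eq:u}
u(x)=k^{\frac2{p-2}}\,\mR(Q_\eps^{1/p}v)(kx)
\end{equation}
solves \eqref{eq:nlh} and is called a \emph{dual bound state}. It is a \emph{dual ground state} if $J_\eps(v)=c_\eps$. With $k=1$ and $Q\equiv Q_0$, the same definitions apply to the limit problem
\begin{equation}\label{eq:lim}
-\Delta u-u=Q_0|u|^{p-2}u\quad\text{in }\R^N.
\end{equation}

The main theorem is the following \cite[Theorem 1.1]{Ev}.

\begin{theorem}\label{thm1}
Assume \eqref{eq:p} and \eqref{eq:Q}.
\begin{itemize}
\item[(i)] Equation \eqref{eq:nlh} has a dual ground state whenever $k$ exceeds some $k_0>0$.
\item[(ii)] Suppose that $k_0<k_n\to\infty$ and that $u_n$ is a dual ground state of \eqref{eq:nlh} with $k=k_n$. Then, along a subsequence, there are points $x_n\to x_0\in M$ and a dual ground state $u_0$ of \eqref{eq:lim} such that
$$
k_n^{-\frac2{p-2}}u_n\Bigl(\frac{\cdot}{k_n}+x_n\Bigr)\to u_0\quad\text{in }L^p(\R^N).
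$$
\end{itemize}
\end{theorem}

The proof in \cite{Ev} works with Palais--Smale sequences on the Nehari manifold. It needs a decay estimate for the interaction of functions with distant supports, a decomposition of Palais--Smale sequences into bubbles, and the nonvanishing theorem \cite[Theorem 3.1]{EW}. The first and third of these rest on a detailed analysis of the fundamental solution. The later extensions to fractional equations \cite{SZ}, mixed dispersion \cite{CYZZ} and systems \cite{QYZ} follow the same scheme.

We use none of these results. The only nonelementary input for Theorem~\ref{thm1} is the resolvent bound of Kenig, Ruiz and Sogge, which is already needed to define $J_\eps$. There are two observations. First, since the range \eqref{eq:p} is open, this bound is also available for a smaller exponent, and that makes nonvanishing a consequence of H\"older's inequality (Lemma~\ref{lem:R}). Second, if the quadratic form is split along a sphere and the weak limit is taken \emph{before} the radius tends to infinity, then the interaction term converges and never has to be estimated (Lemma~\ref{lem:split}). This step requires neither pointwise convergence nor a sign of the form, so it applies directly to maximizing sequences.

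The underlying ideas have well-known precedents. Maximization modulo translations and the exclusion of dichotomy by convexity go back to Lieb \cite{Lieb} and Lions \cite{Lions}, and the accounting of mass at infinity is in the spirit of \cite{BCS}. Dual ground states for other nonlocal problems are obtained from a quotient in \cite{Ma}. Frequency cut-offs are used in \cite{EW} and, for Sobolev embeddings, in \cite{Ge}. Interpolation between a smaller exponent and $L^\infty$ is the device by which Fanelli, Vega and Visciglia \cite{FVV} treat non-endpoint restriction inequalities.

The same two lemmas give the second theorem of \cite{Ev}. Let $M_\delta$ be the closed $\delta$-neighborhood of $M$, and let $\cat_Y(A)$ be the smallest number of closed sets, each contractible in $Y$, needed to cover $A\subset Y$.

\begin{theorem}\label{thm2}
Assume \eqref{eq:p} and \eqref{eq:Q}, and let $\delta>0$. If $k$ exceeds some $k(\delta)>0$, then \eqref{eq:nlh} has at least $\cat_{M_\delta}(M)$ distinct nontrivial solutions, all of them dual bound states.
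\end{theorem}

Here, as in \cite{Ev}, the topological part is the barycenter argument of Benci and Cerami \cite{BC} and Cingolani and Lazzo \cite{CL}. We apply it to an unconstrained functional of the type used by Auchmuty \cite{Au} for eigenvalue problems, so that no critical point theory on $C^1$-manifolds is required.

Section~2 reduces the problem to the maximization of a quadratic form and proves the two compactness lemmas. Theorem~\ref{thm1} is proved in Section~3, and Theorem~\ref{thm2} in Section~4.

\section{The variational framework}

\subsection{Notation and preliminaries}
All function spaces consist of real-valued functions. We write $X=L^{p'}(\R^N)$, $\|\cdot\|=\|\cdot\|_{p'}$, $\bS=\{w\in X:\|w\|=1\}$ and $\langle f,g\rangle=\int fg\,dx$. The ball of radius $r$ about the origin is $B_r$, and $\wh f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Recall that $X$ is uniformly convex, so that weak convergence together with convergence of the norms implies strong convergence.

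For $f$ in the Schwartz space $\cS$ one has $\mR f=(\operatorname{Re}\Phi)*f$, where $\Phi$ is the outgoing fundamental solution of $-\Delta-1$, a radial tempered distribution. Hence $\mR$ is symmetric, commutes with translations and satisfies $(-\Delta-1)\mR f=f$. Moreover,
\begin{equation}\label{eq:symbol}
\wh{\mR f}=(|\xi|^2-1)^{-1}\wh f\qquad\text{if $f\in\cS$ and $\wh f$ vanishes near $\{|\xi|=1\}$.}
\end{equation}
We quote the resolvent bound from \cite[Theorem 2.3]{KRS} for $N\geq3$ and from \cite[Section 2]{Ev2} for $N=2$: for every $q\in(2_*,2^*)$ there is $C_q$ such that
\begin{equation}\label{eq:KRS}
\|\mR f\|_q\leq C_q\|f\|_{q'}\qquad\text{for all }f\in\cS.
\end{equation}
In particular, $\mR$ extends to a bounded operator $X\to L^p(\R^N)$.

If $J_\eps'(v)=0$ and $U=\mR(Q_\eps^{1/p}v)$, then $|v|^{p'-2}v=Q_\eps^{1/p}U$, that is, $v=Q_\eps^{1/p'}|U|^{p-2}U$. Thus $-\Delta U-U=Q_\eps|U|^{p-2}U$ in the sense of distributions, and in the strong sense by elliptic regularity. After rescaling, we see that \eqref{eq:u} maps distinct nontrivial critical points to distinct nontrivial solutions of \eqref{eq:nlh}.

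It is convenient to normalize the coefficient. Put
$$
K=Q_0^{2/p}\mR,\qquad a=(Q/Q_0)^{1/p},\qquad a_\infty=(Q_\infty/Q_0)^{1/p}<1.
$$
Let $a_\eps(x)=a(\eps x)$ for $\eps>0$, and let $a_0\equiv1$. For $\eps\geq0$ define
$$
E_\eps(v)=\langle a_\eps v,K(a_\eps v)\rangle=E_0(a_\eps v),\qquad \Lambda_\eps=\sup_{\bS}E_\eps .
$$
Then $J_\eps(v)=\frac1{p'}\|v\|^{p'}-\frac12E_\eps(v)$, and the value $\eps=0$ stands for the limit problem \eqref{eq:lim}. Testing with $f\in\cS\setminus\{0\}$ such that $\wh f=0$ on $B_2$, we get $\Lambda_0>0$ from \eqref{eq:symbol}. Since $0\leq a_\eps\leq1$,
$$
E_\eps(v)\leq\Lambda_\eps\|v\|^2\quad\text{for }v\in X,\qquad\text{and}\qquad\Lambda_\eps\leq\Lambda_0<\infty.
$$
The critical points of $J_\eps$ are described by the eigenvalue problem
\begin{equation}\label{eq:eig}
a_\eps K(a_\eps w)=\lambda|w|^{p'-2}w,\qquad w\in\bS,\quad\lambda>0,
\end{equation}
in which necessarily $\lambda=E_\eps(w)$. We set $\tau(\lambda)=\lambda^{-1/(2-p')}$.

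\begin{lemma}\label{lem:mp}
Let $\eps\geq0$. The nontrivial critical points of $J_\eps$ are the functions $\tau(\lambda)w$, where $(w,\lambda)$ solves \eqref{eq:eig}. If $\Lambda_\eps>0$, those at the level $c_\eps$ are the functions $\tau(\Lambda_\eps)w$, where $w$ maximizes $E_\eps$ on $\bS$.
\end{lemma}

\begin{proof}
For $s>0$ and $w\in\bS$, the equation $J_\eps'(sw)=0$ is \eqref{eq:eig} with $\lambda=s^{p'-2}$. This is the first statement.

For $\lambda>0$, the function $h_\lambda(s)=\frac1{p'}s^{p'}-\frac\lambda2s^2$ increases on $[0,\tau(\lambda)]$ to the value $m(\lambda)=(\frac1{p'}-\frac12)\tau(\lambda)^{p'}$ and then decreases to $-\infty$. If $w\in\bS$ and $\lambda=E_\eps(w)>0$, then $J_\eps(sw)=h_\lambda(s)$, so paths along rays give $c_\eps\leq m(\Lambda_\eps)$. On the other hand, $J_\eps(v)\geq h_{\Lambda_\eps}(\|v\|)$. Hence every admissible path crosses the sphere of radius $\tau(\Lambda_\eps)$, on which $J_\eps\geq m(\Lambda_\eps)$. Therefore $c_\eps=m(\Lambda_\eps)$.

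The critical point $\tau(\lambda)w$ has energy $m(\lambda)$, which equals $c_\eps$ if and only if $\lambda=E_\eps(w)=\Lambda_\eps$. Finally, any maximizer $w$ solves \eqref{eq:eig} with $\lambda=\Lambda_\eps$, because $E_\eps-\Lambda_\eps\|\cdot\|^2$ attains its maximum over $X$ at $w$.
\end{proof}

\subsection{Two compactness lemmas}
The first lemma contains the local compactness and the nonvanishing property of the resolvent, both originally due to Ev\'equoz and Weth \cite{EW}.

\begin{lemma}\label{lem:R}
Let $(f_n)_n$ be a bounded sequence in $X$.
\begin{itemize}
\item[(i)] If $f_n\weakto f$, then $\mR f_n\to\mR f$ in $L^p(B_r)$ for every $r>0$.
\item[(ii)] If $\liminf_n\|\mR f_n\|_p>0$, then there are $y_n\in\R^N$ such that a subsequence of $f_n(\cdot+y_n)$ has a nonzero weak limit.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $q\in(2_*,p)$. We claim that for each $\eta>0$ there are $\psi\in L^p(\R^N)$ and $C_\eta>0$ with
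\begin{equation}\label{eq:approx}
\|\mR f-\psi*f\|_p\leq\eta\|f\|,\qquad\|\psi*f\|_q\leq C_\eta\|f\|\qquad\text{for all }f\in X.
\end{equation}
By density and Fatou's lemma it suffices to consider $f\in\cS$. Given $L\geq2$, choose $\rho\in\cS$ with $0\leq\wh\rho\leq1$ and $\wh\rho=1$ on $B_L$. Put $\psi=\mR\rho\in L^p(\R^N)$, so that $\psi*f=\mR(\rho*f)$. Since $q'>p'$, \eqref{eq:KRS} and Young's inequality give
$$
\|\psi*f\|_q\leq C_q\|\rho*f\|_{q'}\leq C(\rho)\|f\|.
$$
Next let $\sigma=\frac p{p-2}$, so that $\frac1{p'}=\frac1\sigma+\frac1p$. By \eqref{eq:symbol} and the Hausdorff--Young and H\"older inequalities,
$$
\|\mR(f-\rho*f)\|_p\leq C\Bigl\|\frac{(1-\wh\rho)\wh f}{|\xi|^2-1}\Bigr\|_{p'}
\leq C'\Bigl\|\frac1{|\xi|^2-1}\Bigr\|_{L^\sigma(\R^N\setminus B_L)}\|f\|,
$$
where $C,C'$ depend only on $N$ and $p$. The condition $p<2^*$ means that $2\sigma>N$. So the factor in front of $\|f\|$ is at most $\eta$ for large $L$, and \eqref{eq:approx} follows.

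For the rest of the proof we may assume that $\|f_n\|\leq1$.

(i) By linearity we may take $f=0$. The functions $\psi*f_n(x)=\langle\psi(x-\cdot),f_n\rangle$ are bounded by $\|\psi\|_p$ and tend to $0$ pointwise, hence in $L^p(B_r)$. Thus $\limsup_n\|\mR f_n\|_{L^p(B_r)}\leq\eta$ for every $\eta>0$.

(ii) Choose $\eta>0$ such that $\|\mR f_n\|_p\geq2\eta$ for large $n$. By \eqref{eq:approx},
$$
\eta^p\leq\|\psi*f_n\|_p^p\leq C_\eta^q\,\|\psi*f_n\|_\infty^{p-q}.
$$
Hence there are points $y_n$ such that $\psi*f_n(y_n)=\langle\psi(-\,\cdot),f_n(\cdot+y_n)\rangle$ stays away from $0$. Every weak limit point of $f_n(\cdot+y_n)$ is therefore nonzero.
\end{proof}

The second lemma bounds what the quadratic form can lose in a weak limit.

\begin{lemma}\label{lem:split}
Let $\eps\geq0$, and put $\alpha=a_\infty$ if $\eps>0$ and $\alpha=1$ if $\eps=0$. If $\|w_n\|\leq1$ and $w_n\weakto w$ in $X$, then, with $t=\|w\|^{p'}\in[0,1]$,
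$$
\limsup_{n\to\infty}E_\eps(w_n)\leq E_\eps(w)+\alpha^2\Lambda_0(1-t)^{2/p'}.
$$
\end{lemma}

\begin{proof}
Fix $r>0$, let $\chi$ be the indicator function of $B_r$, and let $\alpha_r=\sup_{|x|\geq r}a_\eps(x)$. Write $f_n=a_\eps w_n$ and $g_n=(1-\chi)f_n$, and denote their weak limits by $f=a_\eps w$ and $g=(1-\chi)f$. By the symmetry of $K$,
$$
E_0(f_n)-E_0(g_n)=\langle f_n,\chi K(f_n+g_n)\rangle .
$$
By Lemma~\ref{lem:R}(i), $\chi K(f_n+g_n)\to\chi K(f+g)$ strongly in $L^p(\R^N)$, so this difference converges to $E_0(f)-E_0(g)$. Moreover,
$$
E_0(g_n)\leq\Lambda_0\|g_n\|^2\leq\alpha_r^2\Lambda_0\bigl(1-\|\chi w_n\|^{p'}\bigr)^{2/p'},
$$
and $\liminf_n\|\chi w_n\|\geq\|\chi w\|$. Consequently,
$$
\limsup_{n\to\infty}E_\eps(w_n)\leq E_\eps(w)-E_0(g)+\alpha_r^2\Lambda_0\bigl(1-\|\chi w\|^{p'}\bigr)^{2/p'}.
$$
As $r\to\infty$ we have $g\to0$ and $\chi w\to w$ in $X$, and $\alpha_r\to\alpha$.
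\end{proof}

\section{Existence and concentration of dual ground states}

We first compare $\Lambda_\eps$ with $\Lambda_0$. For $w\in\bS$, $y\in M$ and $\eps>0$, let $w_{\eps,y}=w(\cdot-y/\eps)\in\bS$. Since $a$ is continuous and equals $1$ on the compact set $M$, dominated convergence gives $\sup_{y\in M}\|a(y+\eps\,\cdot)w-w\|\to0$ as $\eps\to0$. Hence
\begin{equation}\label{eq:test}
E_\eps(w_{\eps,y})=E_0\bigl(a(y+\eps\,\cdot)w\bigr)\to E_0(w)\quad\text{uniformly for }y\in M.
\end{equation}
As $w$ is arbitrary and $\Lambda_\eps\leq\Lambda_0$, it follows that $\Lambda_\eps\to\Lambda_0$. We fix $\eps_0>0$ such that $\Lambda_\eps>a_\infty^2\Lambda_0$ for $0<\eps<\eps_0$.

\begin{proposition}\label{prop:exist}
If $0<\eps<\eps_0$, then $E_\eps$ attains its supremum on $\bS$.
\end{proposition}

\begin{proof}
Take a maximizing sequence $w_n\weakto w$ and let $t=\|w\|^{p'}$. Lemma~\ref{lem:split} and the inequality $2/p'>1$ give
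$$
\Lambda_\eps\leq E_\eps(w)+a_\infty^2\Lambda_0(1-t)\leq\Lambda_\eps t+a_\infty^2\Lambda_0(1-t).
$$
Since $\Lambda_\eps>a_\infty^2\Lambda_0$, this forces $t=1$, and then $E_\eps(w)=\Lambda_\eps$.
\end{proof}

\begin{proposition}\label{prop:conc}
Let $0<\eps_n\to0$ and $w_n\in\bS$ with $E_{\eps_n}(w_n)\to\Lambda_0$. Then there are $y_n\in\R^N$, $x_0\in M$ and a maximizer $w$ of $E_0$ on $\bS$ such that, along a subsequence, $\eps_ny_n\to x_0$ and
$$
w_n(\cdot+y_n)\to w,\qquad(a_{\eps_n}w_n)(\cdot+y_n)\to w\qquad\text{in }X.
$$
\end{proposition}

\begin{proof}
The functions $f_n=a_{\eps_n}w_n$ satisfy $\|f_n\|\leq1$ and $\|Kf_n\|_p\geq E_0(f_n)\to\Lambda_0>0$. By Lemma~\ref{lem:R}(ii) we may assume that $f_n(\cdot+y_n)\weakto w\neq0$ for suitable $y_n$. Let $t=\|w\|^{p'}\in(0,1]$. As $E_0$ is translation invariant, Lemma~\ref{lem:split} with $\eps=0$ yields
$$
\Lambda_0\leq E_0(w)+\Lambda_0(1-t)^{2/p'}\leq\Lambda_0\bigl(t^{2/p'}+(1-t)^{2/p'}\bigr).
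$$
Since $2/p'>1$, we must have $t=1$ and $E_0(w)=\Lambda_0$. In particular, $\|f_n\|\to1$ and $f_n(\cdot+y_n)\to w$ strongly. The inequality $(1-s)^{p'}\leq1-s^{p'}$ for $s\in[0,1]$ gives
$$
\|w_n-f_n\|^{p'}\leq1-\|f_n\|^{p'}\to0,
$$
so $w_n(\cdot+y_n)\to w$ as well.

Along a further subsequence, both convergences hold almost everywhere. Choose a point $z$ at which they hold and $w(z)\neq0$. Then
$$
a(\eps_nz+\eps_ny_n)=\frac{f_n(z+y_n)}{w_n(z+y_n)}\to1 .
$$
Because $a_\infty<1$ and $\eps_nz\to0$, the sequence $(\eps_ny_n)_n$ is bounded. By the continuity of $a$, its limit points belong to $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Part (i), with $k_0=\eps_0^{-1}$, follows from Proposition~\ref{prop:exist} and Lemma~\ref{lem:mp}.

For (ii), let $\eps_n=k_n^{-1}$. By Lemma~\ref{lem:mp}, $u_n$ is given by \eqref{eq:u} with $v=\tau(\Lambda_{\eps_n})w_n$, where $w_n\in\bS$ and $E_{\eps_n}(w_n)=\Lambda_{\eps_n}\to\Lambda_0$. Apply Proposition~\ref{prop:conc} and put $x_n=\eps_ny_n$. Then $x_n\to x_0\in M$, and the continuity of $\mR$ gives
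$$
k_n^{-\frac2{p-2}}u_n\Bigl(\frac\cdot{k_n}+x_n\Bigr)
=\tau(\Lambda_{\eps_n})Q_0^{1/p}\,\mR\bigl((a_{\eps_n}w_n)(\cdot+y_n)\bigr)
\to\mR\bigl(Q_0^{1/p}\tau(\Lambda_0)w\bigr)
$$
in $L^p(\R^N)$. By Lemma~\ref{lem:mp} with $\eps=0$, the limit is a dual ground state of \eqref{eq:lim}.
\end{proof}

\begin{remark}
The proof of (ii) applies to any sequence of dual bound states whose eigenvalues in \eqref{eq:eig} tend to $\Lambda_0$, or equivalently whose dual energies tend to $c_0$.
\end{remark}

\section{Multiplicity of dual bound states}

We use the Ljusternik--Schnirelman theorem in the following form; see \cite[Theorem 5.20]{Wi}, applied to the hyperplane $X\times\{1\}$ of $X\times\R$.

\begin{quote}
\emph{Let $X$ be a Banach space, let $F\in C^1(X,\R)$ be bounded below, and let $d$ not be a critical value of $F$. If $F$ satisfies the Palais--Smale condition at all levels $c\leq d$, then $\Sigma=\{F\leq d\}$ contains at least $\cat_\Sigma(\Sigma)$ critical points of $F$.}
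\end{quote}

For $\eps>0$ consider the $C^1$-functional
$$
F_\eps(v)=\|v\|^4-2E_\eps(v),\qquad v\in X.
$$
It is coercive and bounded below, since $E_\eps(v)\leq\Lambda_0\|v\|^2$. For $s>0$ and $w\in\bS$,
\begin{equation}\label{eq:F}
F_\eps'(sw)=4s\bigl(s^2|w|^{p'-2}w-a_\eps K(a_\eps w)\bigr).
\end{equation}
So the nonzero critical points of $F_\eps$ are the functions $\sqrt\lambda\,w$, where $(w,\lambda)$ solves \eqref{eq:eig}. By Lemma~\ref{lem:mp}, they are in one-to-one correspondence with the dual bound states.

\begin{lemma}\label{lem:PS}
If $\lambda>a_\infty^2\Lambda_0$, then $F_\eps$ satisfies the Palais--Smale condition at the level $-\lambda^2$.
\end{lemma}

\begin{proof}
A Palais--Smale sequence $(v_n)_n$ at this level is bounded, and therefore $\|v_n\|^4=\frac12F_\eps'(v_n)v_n-F_\eps(v_n)\to\lambda^2$. By \eqref{eq:F}, the functions $w_n=v_n/\|v_n\|$ satisfy
\begin{equation}\label{eq:PS}
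a_\eps K(a_\eps w_n)-\lambda|w_n|^{p'-2}w_n\to0\quad\text{in }L^p(\R^N),
\end{equation}
and in particular $E_\eps(w_n)\to\lambda$. Passing to a subsequence, let $w_n\weakto w$ and $t=\|w\|^{p'}$. By \eqref{eq:PS} and Lemma~\ref{lem:R}(i), $|w_n|^{p'-2}w_n$ converges in $L^p_{\rm loc}$. Hence $w_n$ converges in $L^{p'}_{\rm loc}$, necessarily to $w$, and $a_\eps K(a_\eps w)=\lambda|w|^{p'-2}w$. Thus $E_\eps(w)=\lambda t$, and Lemma~\ref{lem:split} gives
$$
\lambda\leq\lambda t+a_\infty^2\Lambda_0(1-t).
$$
It follows that $t=1$, so $w_n\to w$ and $v_n\to\sqrt\lambda\,w$ strongly.
\end{proof}

Choose a continuous, compactly supported map $\Xi:\R^N\to\R^N$ with $\Xi(y)=y$ on $M$. The barycenter
$$
\beta_\eps(v)=\|v\|^{-p'}\int_{\R^N}\Xi(\eps x)|v(x)|^{p'}dx
$$
is continuous on $X\setminus\{0\}$ and unchanged when $v$ is multiplied by a positive number.

\begin{lemma}\label{lem:beta}
For each $\delta>0$ there are $b_0\in(a_\infty^2\Lambda_0,\Lambda_0)$ and $\eps_1>0$ such that $\beta_\eps(w)\in M_\delta$ whenever $0<\eps<\eps_1$, $w\in\bS$ and $E_\eps(w)\geq b_0$.
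\end{lemma}

\begin{proof}
Otherwise there are $\eps_n\to0$ and $w_n\in\bS$ with $E_{\eps_n}(w_n)\to\Lambda_0$ and $\beta_{\eps_n}(w_n)\notin M_\delta$. But Proposition~\ref{prop:conc} shows that, along a subsequence,
$$
\beta_{\eps_n}(w_n)=\int_{\R^N}\Xi(\eps_nx+\eps_ny_n)|w_n(x+y_n)|^{p'}dx\to\Xi(x_0)=x_0\in M,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $b_0$ and $\eps_1$ from Lemma~\ref{lem:beta}, and fix $w\in\bS$ and $b_1$ with $b_0<b_1<E_0(w)$. As $\eps\to0$,
$$
\beta_\eps(w_{\eps,y})=\int_{\R^N}\Xi(y+\eps x)|w(x)|^{p'}dx\to y\quad\text{uniformly for }y\in M.
$$
In view of \eqref{eq:test}, we may thus decrease $\eps_1$ so that
\begin{equation}\label{eq:small}
E_\eps(w_{\eps,y})\geq b_1,\qquad|\beta_\eps(w_{\eps,y})-y|\leq\delta\qquad\text{for }y\in M,\ 0<\eps<\eps_1.
\end{equation}
Let $k(\delta)=\eps_1^{-1}$ and fix $\eps\in(0,\eps_1)$. If $-b^2$ is a critical value of $F_\eps$ for every $b\in[b_0,b_1]$, there are infinitely many dual bound states and we are done. Otherwise choose $b\in[b_0,b_1]$ for which it is not, and put $\Sigma=\{F_\eps\leq-b^2\}$.

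Every $v\in\Sigma$ is nonzero and satisfies $2E_\eps(v)\geq\|v\|^4+b^2\geq2b\|v\|^2$. By Lemma~\ref{lem:beta}, $\beta_\eps$ therefore maps $\Sigma$ into $M_\delta$. By \eqref{eq:small}, the continuous map $\iota(y)=\sqrt b\,w_{\eps,y}$ sends $M$ into $\Sigma$, and line segments define a homotopy in $M_\delta$ between $\beta_\eps\circ\iota$ and the inclusion of $M$. So if $A$ is closed and contractible in $\Sigma$, then $\iota^{-1}(A)$ is closed and contractible in $M_\delta$. This shows that $\cat_\Sigma(\Sigma)\geq\cat_{M_\delta}(M)$.

By Lemma~\ref{lem:PS} and the Ljusternik--Schnirelman theorem, $\Sigma$ contains at least $\cat_{M_\delta}(M)$ critical points of $F_\eps$. They are nonzero, and so they give as many distinct dual bound states.
\end{proof}

\end{document}
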